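\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\tK}{\widetilde{\mathbf{K}}}
\newcommand{\bU}{\mathbf{U}}
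\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\OP}{\mathcal{O}_q(\mathscr{P}_{\mathsf{G},\odot})}
\newcommand{\wo}{\overline{w}_0}

\title{Quantum groups from a single cluster chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shen's theorem that the integral quantum group $\bU_q(\g)$ of type ADE is isomorphic, as a Hopf algebra, to a quotient of the Weyl group invariants in the quantum cluster algebra $\OP$. We show that the Goncharov--Shen map into one quantum torus has a left inverse over $\Z[q^{\pm\frac12}]$, which reduces the theorem to an elementary statement at $q=1$. Theta bases, Donaldson--Thomas transformations and tropical points are not needed. The argument also shows that a Weyl invariant element which is Laurent in this one chart is Laurent in every chart.
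\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantum group $\cU_q(\g)$ of Drinfeld and Jimbo is defined by generators and relations. The higher Teichm\"uller theory of Fock and Goncharov \cite{FG1} suggests a second description, as an algebra of quantized functions on a moduli space of local systems. Shen \cite{Sh2} proved that the two descriptions agree, by means of the quantum duality of cluster algebras. In this paper we give a direct proof.

\smallskip

We work over $\LL=\Z[q^{\pm\frac12}]$ and its fraction field $\KK$. Let $\g$ be of type ADE and rank $r$, with split adjoint group $\G$ and Weyl group $W$. The rescaled PBW monomials span integral forms $\bU_q(\g)$ of the quantum group and $\bD_q(\mathfrak b)$ of the double of its Borel part (Section \ref{sec.qg}).

\smallskip

Let $\odot$ be a disk with one puncture and two marked boundary points. Goncharov and Shen \cite{GS} attach to it a cluster Poisson variety $\sP_{\G,\odot}$ with an action of $W$, and they define a homomorphism $\kappa$ from the double to the $W$-invariants of the quantum cluster algebra $\OP$. Let $\mathcal I\subset\OP^W$ be the ideal generated by the elements $\mathbb O_i-1$, where $\mathbb O_1,\dots,\mathbb O_r$ are the outer monodromies. The theorem in question is the following.

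\begin{theorem}[Shen]\label{main1}
The map $\kappa$ induces an isomorphism of Hopf algebras over $\LL$
\[
\bU_q(\g)\stackrel{\sim}{\longrightarrow}\OP^W\big/\mathcal I .
\]
\end{theorem}

We deduce it from a stronger statement. Let $\bT$ be the quantum torus of the seed $\Sigma$ in Figure \ref{fig.seeds}, and let $\cF$ be its skew field of fractions.

\begin{theorem}\label{main2}
The map $\kappa$ is an isomorphism of $\LL$-algebras from $\bD_q(\mathfrak b)$ onto $\OP^W$, and
\[
\OP^W=\bT\cap\cF^W .
\]
\end{theorem}

Both theorems are proved in Section \ref{sec.proof}. In general, surjectivity of a map of $\LL$-modules cannot be tested at $q=1$. It can be tested there if the map has a left inverse and the target lies in a free module. The proof therefore has two steps.
\begin{enumerate}
\item For a suitable grading of $\bT$, the leading part of $\kappa$ is a product of two Feigin homomorphisms. Each is the transpose of a surjection onto Lusztig's divided power form. Hence $\kappa:\bD_q(\mathfrak b)\to\bT$ has an $\LL$-linear left inverse.
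\item At $q=1$, a $W$-invariant Laurent polynomial has no poles on $\sP_{\G,\odot}$. The reason is that any flag can be exchanged for a generic opposite flag when the monodromy is close to the identity.
\end{enumerate}

We add some comments on earlier work and on what is taken from it.

\begin{itemize}
\item The relation between $\cU_q(\g)$ and the punctured disk goes back to Fock and Goncharov. Embeddings into quantum tori were constructed by Schrader and Shapiro \cite{SS} in type A and by Ip \cite{Ip} in general. The map $\kappa$ and its compatibility with the Hopf structures are due to Goncharov and Shen \cite{GS}, who conjectured that it is bijective. Like \cite{Sh2}, we take these constructions as given. Theorem \ref{GS} lists exactly what we use. Our other inputs are standard facts from Lusztig's book \cite{Lus}.

\smallskip

\item The proof in \cite{Sh2} uses the cluster nature of the Donaldson--Thomas transformation and the positive quantum theta basis of Davison and Mandel \cite{DM}. It filters $\OP^W$ by tropical points of the dual moduli space, counts those points by Lusztig data, and uses the cluster braid group action to recognize root vectors as theta functions. None of these ingredients, and no result of \cite{Sh2}, is used below. Our grading was suggested by the filtration in that paper. The positive basis of $\bU_q(\g)$ obtained there is an application of Theorem \ref{main1} which does need theta functions, and we do not discuss it.

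\smallskip

\item The classical limit of Theorem \ref{main1} was proved by Shen \cite{Sh1}, using the Grothendieck--Springer resolution and a codimension two argument in the style of \cite{BFZ}. Proposition \ref{classical} is a one-chart variant, which we prove from scratch. Specialization at $q=1$ was used to identify quantum cluster algebras by Geiss, Leclerc and Schr\"oer \cite{GLS}, who assume a grading with finite-dimensional components. Here the left inverse takes the place of that assumption.

\smallskip

\item The facts about Feigin's homomorphism in Section \ref{sec.feigin} are known; see Berenstein \cite{Ber}, Chari and Xi \cite{CX}, and Reineke \cite{Rei}. We include proofs because they are short and the normalization over $\LL$ matters.

\smallskip

\item The recent preprint \cite{SI} describes an explicit inverse of Shen's isomorphism in terms of a special seed. It also recovers PBW expansions by a triangular reduction, and Proposition \ref{left} is in the same spirit.
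\end{itemize}

\section{Preliminaries on Quantum Groups}\label{sec.qg}

\subsection{Definitions}
Let $(a_{ij})$ be the Cartan matrix of $\g$. Let $w_0\in W$ be the longest element, $n$ its length, and define $i^*$ by $s_{i^*}=w_0s_iw_0$.

The $\KK$-algebra $\mathcal D_q(\mathfrak b)$ has generators $\bE_i,\bF_i,\bK_i^{\pm1},\tK_i^{\pm1}$ for $1\le i\le r$. The $\bE_i$ satisfy the quantum Serre relations, and so do the $\bF_i$. The elements $\mathbf O_i:=\bK_i\tK_i$ are central, the $\bK_i$ commute with each other, and\footnote{The last sign is the one dictated by \eqref{rescale}. Replacing $\bF_i$ by $-\bF_i$ reverses it and leaves the integral forms unchanged.}
\[
\bK_i\bE_j=q^{a_{ij}}\bE_j\bK_i,\quad
\bK_i\bF_j=q^{-a_{ij}}\bF_j\bK_i,\quad
[\bE_i,\bF_j]=\delta_{ij}(q-q^{-1})(\tK_i-\bK_i).
\]
Setting $\mathbf O_i=1$ gives $\cU_q(\g)$. The generators $E_i,F_i$ of \cite{Lus}, with $v=q$, are related to ours by
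\begin{equation}\label{rescale}
\bE_i=q^{-\frac12}(q-q^{-1})E_i,\qquad \bF_i=q^{\frac12}(q^{-1}-q)F_i .
\end{equation}
Let $\cU^+$ and $\cU^-$ be the subalgebras generated by the $\bE_i$ and by the $\bF_i$. They are the same in $\mathcal D_q(\mathfrak b)$ and in $\cU_q(\g)$. We grade $\cU^+$ by $\deg\bE_i=1$.

\subsection{PBW basis and Lusztig's pairing}
Let $T_i$ be the automorphism $T'_{i,-1}$ of $\cU_q(\g)$ from \cite[37.1.3]{Lus}. It commutes with the involution $\bE_j\leftrightarrow\bF_j$, $\bK_j\mapsto\bK_j^{-1}$, and
\[
T_i\bE_j=\frac{q^{\frac12}\bE_j\bE_i-q^{-\frac12}\bE_i\bE_j}{q-q^{-1}},\qquad T_iT_j\bE_i=\bE_j\qquad\text{if }a_{ij}=-1 .
\]
Fix a reduced word $\bi=(i_1,\dots,i_n)$ of $w_0$. For $a\in\N^n$, form the ordered products
\[
\bE_\bi(a)=\prod_{k=1}^nT_{i_1}\cdots T_{i_{k-1}}\big(\bE_{i_k}^{a_k}\big),\qquad
E_\bi^{(a)}=\prod_{k=1}^nT_{i_1}\cdots T_{i_{k-1}}\big(E_{i_k}^{(a_k)}\big)
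\]
in $\cU^+$, where $E_i^{(c)}=E_i^c/[c]!$. Define $\bF_\bi(a)\in\cU^-$ in the same way as $\bE_\bi(a)$. The elements
\begin{equation}\label{pbw}
\bE_\bi(a)\,\bK^b\,\bF_\bi(c)\,\tK^d,\qquad a,c\in\N^n,\quad b,d\in\Z^r,
\end{equation}
form a $\KK$-basis of $\mathcal D_q(\mathfrak b)$, and those with $d=0$ give a $\KK$-basis of $\cU_q(\g)$. The $\LL$-spans of these two bases are $\bD=\bD_q(\mathfrak b)$ and $\bU_q(\g)$. We write $\bU^+$ for the $\LL$-span of the $\bE_\bi(a)$, and $U^+_\LL$ for the $\LL$-algebra generated by all divided powers $E_i^{(c)}$.

We need the following facts from \cite{Lus}.
\begin{itemize}
\item[(L1)] \cite[\S1.2]{Lus}. Twist the product on $\cU^+\otimes\cU^+$ by the rule $(1\otimes E_j)(E_i\otimes1)=q^{a_{ij}}E_i\otimes E_j$. There is a homomorphism $\delta:\cU^+\to\cU^+\otimes\cU^+$ with $\delta E_i=E_i\otimes1+1\otimes E_i$. There is a symmetric bilinear form on $\cU^+$ with $(1,1)=1$, $(E_i,E_j)=\delta_{ij}(1-q^{-2})^{-1}$ and $(y,zz')=(\delta y,z\otimes z')$, for which distinct weight spaces are orthogonal.
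\item[(L2)] \cite[1.4.4, 38.2.3, \S41.1]{Lus}. The $E_\bi^{(a)}$ form an orthogonal $\LL$-basis of $U^+_\LL$, and $(E_\bi^{(a)},E_\bi^{(a)})=\prod_{k}\prod_{s=1}^{a_k}(1-q^{-2s})^{-1}$.
\item[(L3)] \cite[\S33.1]{Lus}. At $q^{\frac12}=1$, the algebra $U^+_\LL\otimes_\LL\C$ is the enveloping algebra $U(\mathfrak n)$, and $E_i^{(c)}$ becomes $e_i^c/c!$.
\end{itemize}
Here $\mathfrak n$ is the Lie algebra of a maximal unipotent subgroup $\sU\subset\G$, with Chevalley generators $e_i$. We put $x_i(t)=\exp(te_i)$.

By \eqref{rescale}, we have $\bE_i^c=q^{c^2/2}\prod_{s=1}^c(1-q^{-2s})\,E_i^{(c)}$. Writing $\|a\|^2=\sum a_k^2$, we get from (L2)
\begin{equation}\label{dual}
\big(\bE_\bi(a),E_\bi^{(c)}\big)=\delta_{ac}\,q^{\|a\|^2/2}.
\end{equation}
Thus \emph{$\bU^+$ is the graded $\LL$-dual of $U^+_\LL$}. In particular, it is independent of $\bi$ and stable under $\bE_i\mapsto\bE_{i^*}$. We identify $\cU^-$ with $\cU^+$ by $\bF_i\mapsto\bE_{i^*}$, and we index the $\tK$'s by $i^*$ as well. Then \eqref{pbw} gives an identification of $\LL$-modules
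\begin{equation}\label{Dtensor}
\bD=\bU^+\otimes\LL[\Z^r]\otimes\bU^+\otimes\LL[\Z^r].
\end{equation}

\subsection{Feigin homomorphisms}\label{sec.feigin}
Let $\bj=(j_1,\dots,j_m)$ be any word in $1,\dots,r$. Let $\mathbf P_\bj$ be the $\LL$-algebra with generators $t_1,\dots,t_m$ of degree one and relations
\begin{equation}\label{trel}
t_lt_k=q^{a_{j_kj_l}}\,t_kt_l\qquad(k<l).
\end{equation}

\begin{lemma}\label{feigin}
There is a homomorphism $\Phi_\bj:\cU^+\to\mathbf P_\bj\otimes\KK$ with $\Phi_\bj(\bE_i)=\sum_{k:\,j_k=i}t_k$. It is given by
\begin{equation}\label{formula}
\Phi_\bj(y)=\sum_{a\in\N^m}q^{-\|a\|^2/2}\,\big(y,E_{j_1}^{(a_1)}\cdots E_{j_m}^{(a_m)}\big)\,t_1^{a_1}\cdots t_m^{a_m}.
\end{equation}
In particular, $\Phi_\bj(\bU^+)\subset\mathbf P_\bj$.
\end{lemma}

\begin{proof}
For a one-letter word $(j)$, the map sends $\bE_j$ to $t_1$ and kills the other generators, and \eqref{formula} follows from $(\bE_j^c,E_j^{(c)})=q^{c^2/2}$. In general, $\mathbf P_\bj$ is the twisted tensor product of the algebras $\mathbf P_{(j_k)}$. Define $\Phi_\bj$ as the iterate of $\delta$ followed by $\Phi_{(j_1)}\otimes\dots\otimes\Phi_{(j_m)}$. Then \eqref{formula} follows from (L1), and the last claim from \eqref{dual}.
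\end{proof}

\begin{lemma}\label{split}
If $\bs$ is a reduced word of $w_0$, then $\Phi_\bs:\bU^+\to\mathbf P_\bs$ has a degree-preserving $\LL$-linear left inverse.
\end{lemma}

\begin{proof}
Put $M_i=\sum_c\LL E_i^{(c)}$. By \eqref{formula}, in each degree $\Phi_\bj$ is, up to powers of $q^{\frac12}$, the transpose of the map of finite free $\LL$-modules that sends a basis vector $a\in\N^m$ to $E_{j_1}^{(a_1)}\cdots E_{j_m}^{(a_m)}\in U^+_\LL$. So $\Phi_\bj$ has a degree-preserving left inverse if and only if $M_{j_1}\cdots M_{j_m}=U^+_\LL$.

First take type $A_2$ and the word $(i,j,i)$. The root vectors $\bE_i$, $T_i\bE_j$, $\bE_j$ are sent to $t_1+t_3$, $q^{-\frac12}t_2t_3$, $t_2$. Hence the PBW monomial with exponents $(a,b,c)$ is sent to a unit times $t_1^at_2^{b+c}t_3^b$, plus terms of lower degree in $t_1$. These leading monomials are distinct, so a left inverse exists by triangularity. Thus $M_iM_jM_i$ is the whole integral form in type $A_2$, and by symmetry so is $M_jM_iM_j$.

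It follows that in any type $M_iM_jM_i=M_jM_iM_j$ when $a_{ij}=-1$. Clearly $M_iM_j=M_jM_i$ when $a_{ij}=0$. Therefore the product $M$ of the $M_i$ along a reduced word of $w_0$ does not depend on the word. Every $i$ is the first letter of such a word, and $M_iM_i=M_i$, so $M_iM=M$ for all $i$. Since $1\in M$, we get $M=U^+_\LL$.
\end{proof}

\begin{lemma}\label{taylor}
Let $\phi$ be a regular function on $\sU$. At $q^{\frac12}=1$, the polynomial $\phi\big(x_{j_1}(t_1)\cdots x_{j_m}(t_m)\big)$ belongs to $\Phi_\bj(\bU^+\otimes_\LL\C)$.
\end{lemma}

\begin{proof}
Differentiating $\phi$ at the identity defines a linear form on $U(\mathfrak n)$ that vanishes in large degrees. By (L3) and \eqref{dual}, it is the pairing with some $y\in\bU^+\otimes_\LL\C$. For this $y$, the right side of \eqref{formula} is the Taylor expansion of the given polynomial.
\end{proof}

\section{Basics on Quantum Seeds}

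\subsection{Mutations}
We follow \cite{FG3}. A quiver has a finite vertex set $V$, some of whose elements are frozen, and a skew-symmetric matrix $(\varepsilon_{vw})$ counting arrows from $v$ to $w$. The entries are integers, except that half-integers are allowed between frozen vertices. The matrix defines a form $\langle\,,\rangle$ on $\Z^V$. The quantum torus $\bT_\Sigma$ of a seed $\Sigma$ has an $\LL$-basis of \emph{normalized monomials} $X_a$, $a\in\Z^V$, with $X_aX_b=q^{\langle a,b\rangle}X_{a+b}$. We write $X_v$ for the monomial of the basis vector $v$.

The mutation at a non-frozen vertex $k$ mutates the quiver and introduces new variables in $\cF=\operatorname{Frac}\bT_\Sigma$. They are $X_k'=X_k^{-1}$ and, for $v\ne k$,
\begin{equation}\label{mut}
X_v'=\begin{cases}
X_v\prod_{s=1}^{-\varepsilon_{vk}}(1+q^{2s-1}X_k)&\text{if }\varepsilon_{vk}\le0,\\[3pt]
X_v\prod_{s=1}^{\varepsilon_{vk}}(1+q^{2s-1}X_k^{-1})^{-1}&\text{if }\varepsilon_{vk}>0.
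\end{cases}
\end{equation}
The quantum cluster algebra $\cO_q\subset\cF$ is the intersection of the tori of all seeds reached by mutations. A \emph{cluster transformation} is an automorphism of $\cF$ given by a sequence of mutations and a relabeling of the vertices. Setting $q^{\frac12}=1$ gives the classical versions of these notions. We write $\overline f$ for the specialization of $f\in\bT_\Sigma$.

\subsection{Reduction of coefficients}

\begin{lemma}\label{gauss}
\begin{itemize}
\item[a)] If $f\in\cO_q\otimes\KK$ lies in $\bT_\Sigma$ for one seed $\Sigma$, then $f\in\cO_q$.
\item[b)] If $f\in\bT_\Sigma$ is fixed by a cluster transformation, then $\overline f$ is fixed by the corresponding classical transformation.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be a prime element of the factorial ring $\LL$. Since $\bT_\Sigma/p\bT_\Sigma$ is a domain, the order of divisibility by $p$ in $\bT_\Sigma$ extends to a valuation $\nu$ on $\cF$. We claim that it equals the valuation $\nu'$ defined by an adjacent seed $\Sigma'$.

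The binomials in \eqref{mut} have valuation zero for both $\nu$ and $\nu'$. Hence $\nu\ge0$ on $\bT_{\Sigma'}$, which gives $\nu\ge\nu'$ there. By symmetry, $\nu=\nu'$ on $\bT_\Sigma\cap\bT_{\Sigma'}$. Any element of $\bT_{\Sigma'}$ can be moved into this intersection by multiplying on the right by binomials $1+q^sX_k^{\pm1}$. The claim follows, and so $\nu$ is the same for all seeds.

An element of $\bT_\Sigma\otimes\KK$ lies in $\bT_\Sigma$ exactly when $\nu\ge0$ on it for every $p$. This proves a). For b), take $p=q^{\frac12}-1$. The residue field of $\nu$ is the field of rational functions in the $\overline X_v$. By \eqref{mut}, the residues of the quantum variables of any seed are the classical variables of that seed. So for a cluster transformation $w$, the residue of $w(f)$ is $w(\overline f)$.
\end{proof}

\section{The Decorated Character Variety}

\subsection{The moduli space $\sP_{\G,\odot}$}
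We work with complex points. Let $\sB^+=\sU\sH$ and $\sB^-$ be the opposite Borel subgroups of the standard pinning, and let $\cB$ be the variety of all Borel subgroups. The standard lift $\wo$ of $w_0$ satisfies $\wo^2=1$, because $\G$ is adjoint.

A point of $\sP=\sP_{\G,\odot}$ is a $\G$-local system on $\odot$ together with an invariant flag at the puncture, flags at the marked points $m_1,m_2$, and pinnings on the boundary intervals $I_1,I_2$. Each pinning trivializes the local system over its interval, and it makes the flags at the two ends equal to $\sB^+$ and $\sB^-$. The transports from $I_1$ to $I_2$ past $m_1$, and from $I_2$ to $I_1$ past $m_2$, have the form $b_1\wo$ and $b_2\wo$ with $b_1,b_2\in\sB^+$. Thus
\[
\sP=\big\{(b_1,b_2,\sB)\in\sB^+\times\sB^+\times\cB\ \big|\ g:=b_1\wo b_2\wo\in\sB\big\}.
\]
Read in the pinnings on $I_1$ and $I_2$, the flag at the puncture gives two maps
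\[
\beta_1,\beta_2:\sP\longrightarrow\cB,\qquad \beta_1=\sB,\qquad\beta_2=(b_1\wo)^{-1}\cdot\sB .
\]
They are exchanged by the half turn $(b_1,b_2,\sB)\mapsto(b_2,b_1,(b_1\wo)^{-1}\cdot\sB)$ of the disk.

The projection $\sP\to\sB^+\times\sB^+$ is surjective. Over the locus where $g$ is regular semisimple it is a Galois cover with group $W$, and this defines the birational action of $W$ on $\sP$. The $W$-invariant rational functions are therefore the rational functions of $(b_1,b_2)$.

\subsection{Weyl invariant functions}

\begin{proposition}\label{classical}
Let $\Omega\subset\cB$ be a dense open subset. Let $\phi$ be a $W$-invariant rational function on $\sP$ that is regular on $\beta_1^{-1}(\Omega)\cap\beta_2^{-1}(\Omega)$. Then $\phi$ is a regular function of $(b_1,b_2)\in\sB^+\times\sB^+$.
\end{proposition}

\begin{proof}
The map $(b_1,b_2)\mapsto g$ is a trivial $\sH$-bundle over the open cell $\sB^+\sB^-$. Fix a section $\sigma$ with $\sigma(1)=(1,1)$. Through $\beta_1$, the space $\sP$ is an open subset of a locally trivial bundle over $\cB$ with fiber $\sH\times\sB^+$. It meets every fiber, since it contains all the points $(1,1,\sB)$. Hence $\sP$ is smooth and irreducible, and $\beta_1^{-1}(Z)$ is an irreducible hypersurface whenever $Z\subset\cB$ is one. By the half turn, the same holds for $\beta_2$.

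Suppose that $\phi$ has a pole along a prime divisor $D\subset\sP$. After shrinking $\Omega$, we may assume that its complement is a union of irreducible hypersurfaces $Z$. Then $D$ is one of the $\beta_1^{-1}(Z)$ or $\beta_2^{-1}(Z)$, and by the half turn we may assume that $D=\beta_1^{-1}(Z)$.

Pick $\sB\in Z$. Pick $\sB'$ opposite to $\sB$ such that both $\sB'$ and $\wo\cdot\sB'$ lie in $\Omega$. Then $\phi$ is regular at $(1,1,\sB')$. Consequently, for a generic element $g$ of the maximal torus $\sB\cap\sB'$, the pair $\sigma(g)$ is defined and $\phi$ is regular at $(\sigma(g),\sB')$. Such a $g$ is regular semisimple. So some element of $W$ is a local isomorphism carrying $(\sigma(g),\sB')$ to $(\sigma(g),\sB)$, and $\phi$ is regular at the latter point too. But that point lies on $D$, a contradiction. Hence $\phi$ is regular on $\sP$.

Finally, write $\phi=y/z$ with $y,z$ coprime in the factorial ring $\cO(\sB^+\times\sB^+)$. If $z$ is not a unit, there is a point where $z=0$ and $y\neq0$. Evaluating $y=\phi z$ at a point of $\sP$ above it gives a contradiction.
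\end{proof}

\subsection{Cluster structures}
Join the puncture to $m_\epsilon$ by an edge $d_\epsilon$, for $\epsilon=1,2$. These edges cut $\odot$ into two triangles, and we call $\Delta_\epsilon$ the one containing $I_\epsilon$. In \cite{GS}, a seed is attached to a choice of a corner and a reduced word of $w_0$ in each triangle. We use a fixed word $\bs$ throughout, and the three choices of corners in Figure \ref{fig.seeds}.

\begin{figure}[ht]
\begin{tikzpicture}
\foreach \x/\nm/\lf/\rt in {0/{\Sigma_1}/1/1, 4.4/{\Sigma}/1/-1, 8.8/{\Sigma_2}/-1/-1}
{
\begin{scope}[xshift=\x cm]
\draw (0,0) circle (1.3);
\draw (0,-1.3)--(0,1.3);
\fill (0,1.3) circle (2pt) node[above] {\small $m_1$};
\fill (0,-1.3) circle (2pt) node[below] {\small $m_2$};
\draw[fill=white] (0,0) circle (2pt);
\node[red] at (-0.22,1.02*\lf) {$\ast$};
\node[red] at (0.22,1.02*\rt) {$\ast$};
\node at (-0.7,0) {\small $\Delta_1$};
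\node at (0.7,0) {\small $\Delta_2$};
\node at (-1.55,0) {\small $I_1$};
\node at (1.55,0) {\small $I_2$};
\node at (0,-2.2) {$\nm$};
\end{scope}
}
\end{tikzpicture}
\caption{Three seeds for $\sP_{\G,\odot}$. The stars mark the chosen corners.}
\label{fig.seeds}
\end{figure}

Let $\bj=(j_1,\dots,j_{2n})$ be the word $\bs$ written twice. Its quiver $Q_\bj$ is defined as follows \cite{FG2}. Draw $r$ horizontal lines, called \emph{levels}, and cut level $j_k$ at the abscissa $k$. The vertices are the resulting intervals. Let $k^-$ and $k^+$ be the intervals just left and right of the $k$-th cut. This cut contributes an arrow $k^+\to k^-$. For each $i$ with $a_{ij_k}=-1$, it also contributes half arrows $k^-\to v\to k^+$, where $v$ is the interval of level $i$ over the abscissa $k$. Define
\[
\tau_k=\text{the sum of the vertices of level $j_k$ to the left of the $k$-th cut},
\]
\[
\lambda_i=\text{the sum of all vertices of level $i$}.
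\]

Write $b_\epsilon=u_\epsilon h_\epsilon\in\sU\sH$. Put $\mathcal W_{\epsilon,i}=\chi_i(u_\epsilon)$ and $\mathcal K_{\epsilon,i}=\alpha_i(h_\epsilon)$, where $\chi_i$ is the additive character of $\sU$ with $\chi_i(x_j(t))=\delta_{ij}t$.

The next theorem collects what we take from \cite{GS}. Parts 1) and 2) describe the construction of the seeds; see \cite[Theorem 5.11]{GS}, and \cite[\S4]{IO} for an exposition that includes \eqref{fan}. For the other parts see \cite[\S\S13, 15, 18]{GS}. The numbering is that of the version cited in \cite{Sh2}.

\begin{theorem}[Goncharov--Shen]\label{GS}
\leavevmode
\begin{itemize}
\item[1)] Each of the three seeds is amalgamated from seeds of the two triangles, and its classical variables are birational coordinates on $\sP$. There are $r$ vertices on each of $I_1,I_2,d_1,d_2$, and $n-r$ inside each triangle. The frozen ones are those on $I_1$ and $I_2$. The classical coordinates on $I_\epsilon$ and inside $\Delta_\epsilon$ depend only on the three flags of $\Delta_\epsilon$ and the pinning on $I_\epsilon$. Changing the corner of a triangle is achieved by mutations at vertices inside that triangle.

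\smallskip

\item[2)] In $\Sigma_\epsilon$, the vertices not on $d_{3-\epsilon}$ span the quiver $Q_\bj$. From left to right, each level starts on $I_\epsilon$, runs through $\Delta_\epsilon$, meets $d_\epsilon$ in its interval over the abscissa $n+\frac12$, runs through $\Delta_{3-\epsilon}$, and ends on $I_{3-\epsilon}$. In the classical coordinates of this seed,
\begin{equation}\label{fan}
u_\epsilon=x_{j_1}(\overline X_{\tau_1})\cdots x_{j_{2n}}(\overline X_{\tau_{2n}}),\qquad
\mathcal K_{\epsilon,i}=\overline X_{\lambda_i}.
\end{equation}

\item[3)] The group $W$ acts on $\sP$ by cluster transformations, and hence acts on $\cF$ and on $\cO_q=\OP$.

\smallskip

\item[4)] The functions $\mathcal W_{\epsilon,i}$ and $\mathcal K_{\epsilon,i}^{\pm1}$ have quantum lifts $\WW_{\epsilon,i},\KK_{\epsilon,i}^{\pm1}\in\cO_q^W$. In a seed where one of these functions is a monomial $\overline X_a$, its lift is $X_a$. There is a homomorphism $\kappa:\mathcal D_q(\mathfrak b)\to\cO_q^W\otimes\KK$ with
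\[
\bE_i\mapsto\WW_{1,i},\qquad\bK_i\mapsto\KK_{1,i},\qquad
\bF_i\mapsto\WW_{2,i^*},\qquad\tK_i\mapsto\KK_{2,i^*}.
\]
The outer monodromies are $\mathbb O_i=\kappa(\mathbf O_i)$.

\smallskip

\item[5)] The map induced by $\kappa$ on the quantum group respects the Hopf structures, the one on $\cO_q^W/\mathcal I$ being given by amalgamation of punctured disks.
\end{itemize}
\end{theorem}

\section{Cluster Realization of $\bU_q(\g)$}

\subsection{The map $\kappa$ in coordinates}
Let $t_{\epsilon,k}$, for $1\le k\le2n$, be the monomial $X_{\tau_k}$ of the seed $\Sigma_\epsilon$. The sum in the next lemma is the familiar telescoping sum of \cite{SS,Ip}.

\begin{lemma}\label{tele}
For each $\epsilon$, the elements $t_{\epsilon,k}$ satisfy \eqref{trel}, and
\[
\WW_{\epsilon,i}=\sum_{k:\,j_k=i}t_{\epsilon,k}.
\]
\end{lemma}

\begin{proof}
The arrows contributed by the $h$-th cut pair any two vectors $\lambda_i,\lambda_{i'}$ to $0$, and they pair $\lambda_i$ with $h^-$ to $a_{ij_h}/2$. Let $k<l$. On the intervals touching the abscissa $h$, the vector $\tau_k$ agrees with $\lambda_{j_k}$ if $h<k$, with $k^-$ if $h=k$, and with $0$ if $h>k$. The vector $\tau_l$ agrees there with $\lambda_{j_l}$ whenever $h\le k$. Hence $\langle\tau_l,\tau_k\rangle=a_{j_kj_l}/2$, which is \eqref{trel}.

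Let $v_0\leftarrow v_1\leftarrow\dots\leftarrow v_s$ be level $i$. There are no other arrows among these vertices. The sum in the lemma is $\sum_{l=0}^{s-1}X_{v_0+\dots+v_l}$. By \eqref{mut}, the mutation at $v_{s-1}$ merges the last two terms into $X'_{v_0+\dots+v_{s-2}}$, and it changes neither the other terms nor the arrows among $v_0,\dots,v_{s-2}$. So after mutating at $v_{s-1},\dots,v_1$, the sum is the single variable at $v_0$. Its classical limit is $\mathcal W_{\epsilon,i}$ by \eqref{fan}. By Theorem \ref{GS}(4), it equals $\WW_{\epsilon,i}$.
\end{proof}

Let $\kappa_\epsilon$ be the homomorphism on $\cU^+$ that sends $\bE_i$ to $\WW_{\epsilon,i}$. By Lemma \ref{tele}, it is the Feigin homomorphism $\Phi_\bj$ in the variables $t_{\epsilon,k}$. In terms of \eqref{Dtensor},
\begin{equation}\label{kappa}
\kappa(y_1\otimes b\otimes y_2\otimes d)=\kappa_1(y_1)\,\KK_1^b\,\kappa_2(y_2)\,\KK_2^d,
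\qquad\text{where }\KK_\epsilon^b=\prod_i\KK_{\epsilon,i}^{b_i}.
\end{equation}

\begin{lemma}\label{image}
We have $\kappa(\bD)\subset\cO_q^W$. At $q^{\frac12}=1$, the space $\kappa(\bD\otimes_\LL\C)$ contains every regular function of $(b_1,b_2)$.
\end{lemma}

\begin{proof}
Let $y\in\bU^+$. Then $\kappa_\epsilon(y)$ lies in $\cO_q^W\otimes\KK$, and it lies in $\bT_{\Sigma_\epsilon}$ by Lemma \ref{feigin}. By Lemma \ref{gauss}a), it lies in $\cO_q^W$. The first claim now follows from \eqref{kappa}.

By Lemma \ref{taylor} and \eqref{fan}, the specialization of $\kappa_\epsilon(\bU^+)$ spans all regular functions of $u_\epsilon$. Since $\G$ is adjoint, the Laurent monomials in the $\mathcal K_{\epsilon,i}$ span all regular functions of $h_\epsilon$. The second claim follows from \eqref{kappa} as well.
\end{proof}

\subsection{A grading and a left inverse}
We now pass to the seed $\Sigma$. Grade $\bT=\bT_\Sigma$ by
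\[
\deg X_v=\begin{cases}
1&\text{if $v$ lies on $I_1$ or $I_2$},\\
-2&\text{if $v$ lies on $d_1$ or $d_2$},\\
0&\text{if $v$ lies inside a triangle}.
\end{cases}
\]

\begin{lemma}\label{chart}
\begin{itemize}
\item[a)] The elements $t_{\epsilon,k}$ with $k\le n$ and the elements $\KK_{\epsilon,i}$ are monomials of $\bT$, up to units of $\LL$. Their $2n+2r$ exponents form a basis of $\Z^V$.
\item[b)] These $t_{\epsilon,k}$ have degree $1$, the $\KK_{\epsilon,i}$ have degree $0$, and
\[
\WW_{\epsilon,i}=\sum_{k\le n:\ j_k=i}t_{\epsilon,k}+(\text{an element of degree $-1$}).
\]
\item[c)] For $k\le n$, the function $\overline t_{\epsilon,k}$ is a rational function of the flag $\beta_\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
The seed $\Sigma$ is obtained from $\Sigma_\epsilon$ by mutations inside $\Delta_{3-\epsilon}$. This has two consequences.

First, the $n$ variables on $I_\epsilon$ and inside $\Delta_\epsilon$ do not change, since no arrow joins them to a mutated vertex. The $t_{\epsilon,k}$ with $k\le n$ are the partial products of these variables along the levels. So their exponents form a basis of the sublattice spanned by these $n$ vertices. Part c) follows from Theorem \ref{GS}(1): in the pinning on $I_\epsilon$, the three flags of $\Delta_\epsilon$ are $\sB^+$, $\sB^-$ and $\beta_\epsilon$.

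Second, by \eqref{mut}, rescaling the variable at a vertex of $I_1,I_2,d_1$ or $d_2$ by a constant defines the same automorphism of $\cF$ in both seeds. So an element of $\bT\cap\bT_{\Sigma_\epsilon}$ that is homogeneous in such a variable for $\Sigma_\epsilon$ is homogeneous of the same degree for $\Sigma$.

The element $\KK_{\epsilon,i}$ is invertible in $\bT$, so it is a monomial times a unit of $\LL$. It equals $X_{\lambda_i}$ in $\Sigma_\epsilon$. Hence its exponent in $\Sigma$ is $1$ at the $i$-th vertex of $d_\epsilon$ and $0$ at the other vertices of $d_1$ and $d_2$. This completes the proof of a).

The degrees in b) may be computed in $\Sigma_\epsilon$. There $t_{\epsilon,k}$ has degree $1$ for $k\le n$ and degree $1-2$ for $k>n$, while $\KK_{\epsilon,i}$ has degree $1-2+1$. Now apply Lemma \ref{tele}.
\end{proof}

\begin{example}
For $\g=\mathfrak{sl}_2$, the three seeds coincide. The quiver is a $4$-cycle $v_1\leftarrow v_2\leftarrow v_3\leftarrow v_4\leftarrow v_1$ with vertices on $I_1,d_1,I_2,d_2$, of degrees $1,-2,1,-2$. The map $\kappa$ is
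\begin{align*}
\bE&\mapsto X_{v_1}+X_{v_1+v_2},&\bK&\mapsto X_{v_1+v_2+v_3},\\
\bF&\mapsto X_{v_3}+X_{v_3+v_4},&\tK&\mapsto X_{v_3+v_4+v_1}.
\end{align*}
The leading parts of the images of $\bE$ and $\bF$ are $X_{v_1}$ and $X_{v_3}$.
\end{example}

\begin{proposition}\label{left}
There is an $\LL$-linear map $\rho:\bT\to\bD$ with $\rho\kappa=\mathrm{id}$.
\end{proposition}

\begin{proof}
Let $\mathbf R$ be the quantum torus obtained from $\mathbf P_\bs$ by inverting the generators. It contains $\mathbf P_\bs$ as a graded direct summand. By Lemma \ref{chart}a), multiplication identifies
\[
\bT=\mathbf R\otimes\LL[\Z^r]\otimes\mathbf R\otimes\LL[\Z^r]
\]
as graded $\LL$-modules. The four factors are generated by the $t_{1,k}$, the $\KK_{1,i}$, the $t_{2,k}$ and the $\KK_{2,i}$, with $k\le n$. Grade the module $\bD$ by \eqref{Dtensor}, with $\LL[\Z^r]$ in degree zero. By \eqref{kappa} and Lemma \ref{chart}b),
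\[
\kappa=\Phi_\bs\otimes1\otimes\Phi_\bs\otimes1+(\text{a map that lowers the degree}).
\]
By Lemma \ref{split}, the first summand has a degree-preserving left inverse $\rho_0$. Then $\rho_0\kappa=\mathrm{id}-N$, where $N$ lowers the degree. Since $\bD$ lives in non-negative degrees, $N$ is locally nilpotent. Take $\rho=(\mathrm{id}+N+N^2+\cdots)\rho_0$.
\end{proof}

\subsection{The isomorphism}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\mathbf A=\bT\cap\cF^W$. By Lemma \ref{image},
\[
\kappa(\bD)\subset\cO_q^W\subset\mathbf A .
\]
By Proposition \ref{left}, the map $\kappa$ is injective on $\bD$, and $\mathbf A=\kappa(\bD)\oplus(\mathbf A\cap\ker\rho)$. It remains to show that the second summand is zero.

Suppose it contains some $f\ne0$. After dividing $f$ by a power of $q^{\frac12}-1$, we may assume that $\overline f\ne0$. By Lemma \ref{gauss}b), the function $\overline f$ is $W$-invariant. By Lemma \ref{chart}a) and c), it is a Laurent polynomial in rational functions of $\beta_1$, rational functions of $\beta_2$, and the $\mathcal K_{\epsilon,i}$, which are units on $\sP$. So it is regular on $\beta_1^{-1}(\Omega)\cap\beta_2^{-1}(\Omega)$ for some dense open $\Omega\subset\cB$.

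By Proposition \ref{classical}, $\overline f$ is a regular function of $(b_1,b_2)$. By Lemma \ref{image}, $\overline f=\kappa(y)$ for some $y\in\bD\otimes_\LL\C$. Applying the specialization of $\rho$ gives $y=\rho(\overline f)=0$. Hence $\overline f=0$, a contradiction.

Thus $\kappa(\bD)=\cO_q^W=\mathbf A$. Since $\bD$ spans $\mathcal D_q(\mathfrak b)$ over $\KK$, the homomorphism $\kappa$ is injective on $\mathcal D_q(\mathfrak b)$. So $\bD$ is a subalgebra, and $\kappa$ maps it isomorphically onto $\cO_q^W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Up to a power of $q$, the basis element \eqref{pbw} equals $\bE_\bi(a)\bK^{b-d}\bF_\bi(c)\,\mathbf O^d$. So $\bD$ is free over the central subalgebra $\LL[\mathbf O_1^{\pm1},\dots,\mathbf O_r^{\pm1}]$, with basis the elements $\bE_\bi(a)\bK^b\bF_\bi(c)$. Therefore $\bU_q(\g)$ is the quotient of $\bD$ by the ideal generated by the $\mathbf O_i-1$. The isomorphism of Theorem \ref{main2} carries this ideal onto $\mathcal I$, and so it induces an isomorphism of $\LL$-algebras $\bU_q(\g)\to\cO_q^W/\mathcal I$. This map respects the Hopf structures by Theorem \ref{GS}(5).
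\end{proof}

\begin{remark}
The left inverse $\rho$ survives any base change. Hence $\kappa:\bD\to\bT$ remains injective when $q^{\frac12}$ is specialized to a unit of any commutative ring, for example to a root of unity.
\end{remark}

\end{document}
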